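\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\sem}{\setminus}
\DeclareMathOperator{\hcap}{hcap}
\DeclareMathOperator{\gap}{gap}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Existence and Non-uniqueness of Multiple SLE\\ for Infinite Nested Link Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\kappa\in(0,8)$. We show that an infinite nested link pattern carries a multiple SLE$_\kappa$ if and only if its links have finite total length, and that the multiple SLE$_\kappa$ is then never unique. There is a tail parameter $p\in[0,\infty)$, which we call the pressure, and every value of it occurs. If the pattern is sparse at some arbitrarily small scales, for example if it is self-similar, then $p$ determines the law, and the extremal laws form a half-line. The main tool is a positive integral formula for the partition function of $N$ nested links. It expresses the logarithmic derivative through a random permutation, and gives estimates that do not depend on $N$.
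\end{abstract}

\section{Introduction}
A multiple SLE$_\kappa$ is a family of non-crossing random curves joining prescribed pairs of boundary points, such that each curve, given the others, is a chordal SLE$_\kappa$ in the room they leave for it. This resampling property comes from lattice models. It says that multiple SLE is a Gibbs measure whose spins are curves, so the first questions are whether such a measure exists and whether it is unique.

For finitely many links both questions are settled. The case $\kappa\le4$ is due to \cite{KL,PW,BPW}. Zhan \cite{Zhan} proved uniqueness for all $\kappa<8$ and existence for $\kappa\le6$, and existence for $\kappa\in(6,8)$ was obtained in \cite{AHSY,FLPW}. The solution spaces of the associated PDE are also known (cf.\ \cite{FK,CHW}).

Phase coexistence is usually an infinite-volume phenomenon, and much less is known when the number of curves is not fixed. Hydrodynamic limits of curves aimed at one common point are studied in \cite{dMS,HK}. Uniqueness is known to fail for finitely many curves that meet at an interior point, because they can spiral (\cite{KWW,HPW}). We know of no published result on link patterns with infinitely many links.

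Here we treat the infinite nested pattern with links $(a_j,b_j)$, where $a_1<a_2<\cdots<b_2<b_1$, for every $\kappa\in(0,8)$. We prove that a multiple SLE$_\kappa$ exists exactly when $\sum_j(b_j-a_j)<\infty$ (Theorem \ref{Thm-exist}). The criterion does not involve $\kappa$. In any such multiple SLE, $n$ times the harmonic measure from $\infty$ of the $n$-th curve converges to a limit $p\in[0,\infty)$, and every deterministic $p$ is realized. So the finite uniqueness theorem fails for \emph{every} infinite nested pattern that has a solution. Under a sparseness condition, which holds for instance if $b_j=-a_j=2^{-j}$, we prove that $p$ is the only source of non-uniqueness, and classify all solutions (Theorem \ref{Thm-unique}).

The difficulty is that, when $\kappa\ne4$, a curve of a nested multiple SLE is not an SLE$_\kappa(\underline\rho)$ process. Its drift is the logarithmic derivative of a partition function, and the Coulomb gas integrals for this function (cf.\ \cite{Dub06,FK,FLPW}) involve cancellations. We find a positive formula in terms of the Dunkl kernel (Theorem \ref{Thm-formula}). It shows that, whatever the number of curves, the drift is explicit up to a \emph{single} force point of weight $\kappa-4$, averaged over its position. As a result the total length of the links is nearly a martingale. The pressure is the length carried by links that disappear into the accumulation point.

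We do not prove the classification without the sparseness condition, which fails for instance if $b_j=-a_j=j^{-2}$. Nor do we treat infinite patterns that branch.

\section{Preliminary}
Throughout, $\kappa\in(0,8)$, and
$$\theta=\frac4\kappa>\frac12,\qquad h=\frac{6-\kappa}{2\kappa}=\frac{3\theta}4-\frac12 .$$
We write $C$ for constants that depend only on $\kappa$.

\subsection{Hulls}
A hull is a compact set $K\subset\overline\HH$ such that $\HH\sem K$ is a simply connected domain. Let $r(K)=\max_{z\in K}|z|$, and let $g_K:\HH\sem K\to\HH$ be the conformal map with $g_K(z)-z\to0$ at $\infty$. With $r=r(K)$ we have $\hcap K\le r^2$ and (cf.\ \cite[Chapter 3]{Law})
\begin{equation}\label{gK}
|g_K(z)-z|\le3r,\qquad g_K(z)=z+\frac{\hcap K}{z}+O\Big(\frac{r^3}{|z|^2}\Big)\ \text{ for }|z|\ge2r.
\end{equation}

Suppose $K$ is connected and $K\cap\R$ is an interval containing $0$. Then $g_K$ maps $\R\sem K$ onto the complement of an interval $S_K\subset[-2r,2r]$. It moves points away from $0$, and $0<g_K'\le1$ there. The length $\lambda(K)$ of $S_K$ is the harmonic measure of $K$ from $\infty$, suitably normalized. It equals four times the logarithmic capacity of the union of $K$ and its mirror image, so
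\begin{equation}\label{lambda}
r(K)\le\lambda(K)\le4r(K).
\end{equation}
If $a<0<b$ lie outside $K$, then
\begin{equation}\label{length}
\max\{b-a,\lambda(K)\}\le g_K(b)-g_K(a)\le b-a+\lambda(K).
\end{equation}
The hull of a curve $\eta$ from $a$ to $b$ is $\eta\cup[a,b]$ together with everything that this set separates from $\infty$ in $\overline\HH$.

\subsection{Multiple SLE}
For a finite link pattern $\alpha$ in $D$, let $Q^D_\alpha$ be the multiple SLE$_\kappa$ measure of \cite{Zhan}, and $H^D_\alpha$ its total mass. The mass is conformally covariant with weight $h$ at each endpoint. We use the following results.

\begin{itemize}
\item[(M1)] $Q^D_\alpha$ is finite, and its normalization is the only law with the resampling property. If $\alpha$ is split into $\alpha'$ and $\alpha''$, then $Q^D_\alpha(d\eta',d\eta'')=Q^D_{\alpha'}(d\eta')\,Q^{D\sem\eta'}_{\alpha''}(d\eta'')$ (\cite{Zhan,AHSY,FLPW}). The curves are reversible (\cite{MS3}).

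\item[(M2)] Consider the smooth functions on $\{x_1<\dots<x_{2N}\}$ that are M\"obius covariant with weight $h$, are bounded by a product of powers of the $|x_i-x_j|$, and satisfy
\begin{equation}\label{BPZ}
\Big[\frac\kappa2\pa_i^2+\sum_{j\ne i}\Big(\frac2{x_j-x_i}\pa_j-\frac{2h}{(x_j-x_i)^2}\Big)\Big]Z=0,\qquad1\le i\le2N.
\end{equation}
The functions $H^\HH_\alpha$ form a basis of this space. As $x_j$ and $x_{j+1}$ merge, $(x_{j+1}-x_j)^{2h}H_\alpha^\HH$ tends to $H^\HH_{\alpha\sem\{j,j+1\}}$ if $\{j,j+1\}$ is a link of $\alpha$, and to $0$ otherwise (\cite{FK,PW,AHSY,FLPW}).

\item[(M3)] Until it reaches or swallows another marked point, the curve from $x_i$ has a driving function that solves $dW=\sqrt\kappa\,dB+\kappa\,\pa_i\log H^\HH_\alpha\,dt$. The other arguments of $H_\alpha^\HH$ follow the Loewner flow (\cite{PW,Zhan,FLPW}).

\item[(M4)] On configurations at positive distance from a hull $K$, the density of $Q^{\HH\sem K}_\alpha$ with respect to $Q^\HH_\alpha$ is $e^{cm}$. Here $c$ depends only on $\kappa$, and $m$ is the Brownian loop measure of the loops in $\HH$ that meet both $K$ and the curves. This is \cite[Lemmas 2.2 and 2.3]{BPW}, applied to one curve after another.
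\end{itemize}

Let $\X_N$ be the set of nested patterns $x=((a_j,b_j))_{j\le N}$, that is, $a_1<\dots<a_N<b_N<\dots<b_1$. For $x\in\X_N$ write $H(x)=H^\HH_x$ and
$$\ell(x)=\sum_j(b_j-a_j),\qquad q(x)=\sum_j(b_j^2-a_j^2),\qquad\gap(x)=b_N-a_N.$$
An infinite nested pattern $\alpha$ is a sequence of links with $a_1<a_2<\cdots<b_2<b_1$. After a translation we assume that $a_j<0<b_j$ for all $j$. We put $L_j=b_j-a_j$, and define $\ell(\alpha)$ and $q(\alpha)$ as above.

\begin{Definition}
A multiple SLE$_\kappa$ associated with $\alpha$ is a sequence of random bounded curves $\eta_j$ in $\overline\HH$ from $a_j$ to $b_j$ such that, for every $j$:
\begin{itemize}
\item the hull of $\eta_j$ contains $\eta_{j+1}$, and contains neither $a_{j-1}$ nor $b_{j-1}$;
\item given all the other curves, $\eta_j$ is a chordal SLE$_\kappa$ in the component of $\HH\sem(\eta_{j-1}\cup\eta_{j+1})$ that contains neighborhoods of $a_j$ and $b_j$.
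\end{itemize}
Objects with index $0$ are omitted.
\end{Definition}

For a nested multiple SLE, finite or infinite, let $K_n$ be the hull of $\eta_{n+1}$ and $\G_n=\sigma(\eta_j:j>n)$. Let $x^n\in\X_n$ be the image of the first $n$ links under $g_{K_n}$. We call $x^n$ the \emph{state at level $n$}. Given $\G_n$, the first $n$ curves have the resampling property in $\HH\sem K_n$. So by (M1),
\begin{equation}\label{Gibbs}
\text{given $\G_n$, the curves $g_{K_n}(\eta_j)$, $j\le n$, form the multiple SLE for $x^n$.}
\end{equation}
By (\ref{gK}), (\ref{lambda}) and (\ref{length}),
\begin{equation}\label{radius}
r(K_n)\le\lambda(K_n)\le\ell(x^n)/n,
\end{equation}
and every point of $x^n$ is within $3\ell(x^n)/n$ of its original position.

\subsection{Dunkl kernel}
For $s\in\R^N$ let $s^{il}$ be $s$ with the coordinates $i$ and $l$ exchanged, and let $s^{ii}=s$. The Dunkl operators (\cite{Dunkl}) are
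$$T_if(s)=\pa_if(s)+\theta\sum_{l\ne i}\frac{f(s)-f(s^{il})}{s_i-s_l}.$$
The following facts can be found in \cite{Ros03}. With $w(s)=\prod_{i<l}|s_i-s_l|^{2\theta}$,
\begin{equation}\label{parts}
\int(T_if)\,g\,w\,ds=-\int f\,(T_ig)\,w\,ds
\end{equation}
for smooth $f$ and smooth compactly supported $g$. The Dunkl kernel $E(s,y)$ is a smooth function on $\R^N\times\R^N$. It satisfies
$$T_iE(\cdot,y)=y_iE(\cdot,y),\qquad E(s,y)=E(y,s)=E(-s,-y),$$
and it is invariant when the same permutation is applied to $s$ and $y$. By R\"osler's theorem \cite{Ros99},
\begin{equation}\label{Rosler}
E(s,y)=\int e^{\langle u,y\rangle}\,\nu_s(du),
\end{equation}
where $\nu_s$ is a probability measure on the convex hull of the permutations of $s$.

\section{Partition function}
The connection between (\ref{BPZ}) and Calogero--Sutherland operators goes back to Cardy \cite{Cardy}. The integrals below are Dunkl--Laplace transforms of the kind studied in \cite{BF}.

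Let $a,b\in\R^N$, not necessarily ordered, with $\max a_i<\min b_j$. For a polynomial $f$ define
$$\langle f\rangle_b=\int_{(0,\infty)^N}f(s)\,E(s,a)\,E(s,-b)\,w(s)\prod_ls_l^{2\theta-2}\,ds .$$
By (\ref{Rosler}), $0<E(s,a)E(s,-b)\le\exp(-(\min b_j-\max a_i)\sum_ls_l)$ on the orthant. Also $2\theta-2>-1$, because $\kappa<8$. So the integral converges and may be differentiated in $a$ and $b$. For $\sigma\in S_N$ let $\sigma b=(b_{\sigma(1)},\dots,b_{\sigma(N)})$, and put
$$G=\sum_{\sigma\in S_N}\langle1\rangle_{\sigma b},\qquad Y=G\prod_{i,j}(b_j-a_i)^\theta,\qquad\pi_{ij}=\frac1G\sum_{\sigma:\,\sigma(i)=j}\langle1\rangle_{\sigma b}.$$
Thus $\pi_{ij}$ is the probability that a certain random permutation sends $i$ to $j$. In particular, $(\pi_{ij})$ is doubly stochastic. The function $G$ is positive, and is symmetric in $a$ and in $b$. The substitution $(a,b)\mapsto(-b,-a)$ preserves $G$ and transposes $\pi$.

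\begin{Lemma}\label{Lem-G}
We have
\begin{equation}\label{dY}
d\log Y=(1-\theta)\sum_{i,j}\pi_{ij}\,d\log(b_j-a_i).
\end{equation}
If $x_1,\dots,x_{2N}$ is the list of all the $a_i$ and $b_j$, then
\begin{equation}\label{PDE-G}
\pa_i^2G+\theta\sum_{j\ne i}\frac{\pa_iG-\pa_jG}{x_i-x_j}=0,\qquad1\le i\le2N.
\end{equation}
\end{Lemma}
\begin{proof}
Let $k\in\{1,2\}$. Apply (\ref{parts}) to $f=E(s,a)$ and $g=s_i^kE(s,-b)\prod_ls_l^{2\theta-2}$, with $g$ multiplied by a symmetric cutoff supported in the open orthant. The cutoff can be removed, because $k+2\theta-2>0$ and the integrand decays exponentially. Since $E(s^{il},-b)=E(s,-b^{il})$, the quotient of $T_ig$ by $\prod_ls_l^{2\theta-2}$ is
$$\big((k+2\theta-2)s_i^{k-1}-b_is_i^k\big)E(s,-b)+\theta\sum_{l\ne i}\frac{s_i^k-s_l^k}{s_i-s_l}E(s,-b^{il}).$$
We obtain
\begin{align*}
(b_i-a_i)\langle s_i\rangle_b&=(\theta-1)\langle1\rangle_b+\theta\sum_{l=1}^N\langle1\rangle_{b^{il}},\\
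(b_i-a_i)\langle s_i^2\rangle_b&=\theta\sum_{l=1}^N\langle s_i+s_l\rangle_{b^{il}}.
\end{align*}
Replace $b$ by $\sigma b$, divide by $b_{\sigma(i)}-a_i$, and sum over $\sigma$. In the $l$-th term change the summation variable to $\tau=\sigma\circ(i\;l)$, so that $(\sigma b)^{il}=\tau b$ and $\sigma(i)=\tau(l)$. This gives
\begin{align}
\sum_\sigma\langle s_i\rangle_{\sigma b}&=G\sum_j\frac{\theta+(\theta-1)\pi_{ij}}{b_j-a_i},\label{first}\\
\sum_\sigma\langle s_i^2\rangle_{\sigma b}&=\theta\sum_j\frac1{b_j-a_i}\sum_\tau\langle s_i+s_{\tau^{-1}(j)}\rangle_{\tau b}.\label{second}
\end{align}

On symmetric functions $T_i$ acts as $\pa_i$. Applying the Dunkl operators in $a$ and in $b$ under the integral sign, we find
$$\pa_{a_i}G=\sum_\tau\langle s_i\rangle_{\tau b},\qquad\pa_{b_j}G=-\sum_\tau\langle s_{\tau^{-1}(j)}\rangle_{\tau b},$$
$$\pa_{a_i}^2G+\theta\sum_{l\ne i}\frac{\pa_{a_i}G-\pa_{a_l}G}{a_i-a_l}=T_i^2G=\sum_\tau\langle s_i^2\rangle_{\tau b}.$$
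So (\ref{first}) is the $a_i$-component of (\ref{dY}), and (\ref{second}) is (\ref{PDE-G}) at the point $a_i$. The statements for $b_j$ follow from the symmetry $(a,b)\mapsto(-b,-a)$.
\end{proof}

\begin{Theorem}\label{Thm-formula}
There is $c_N>0$ such that, on $\X_N$,
\begin{equation}\label{formula}
H=c_N\,Y\prod_{i<j}\big((a_j-a_i)(b_i-b_j)\big)^{\theta/2}\prod_{i,j}(b_j-a_i)^{-\theta/2}.
\end{equation}
Consequently,
\begin{equation}\label{drift}
\kappa\,\pa_{a_i}\log H=\sum_{l\ne i}\frac2{a_i-a_l}+\sum_j\frac2{b_j-a_i}+(4-\kappa)\sum_j\frac{\pi_{ij}}{b_j-a_i}.
\end{equation}
\end{Theorem}
\begin{proof}
Let $Z$ be the right-hand side of (\ref{formula}) without $c_N$. Then $Z=\Delta^{\theta/2}G$, where $\Delta=\prod_{i<j}|x_i-x_j|$ runs over all $2N$ points. The function $\Delta^{\theta/2}$ solves (\ref{BPZ}), and conjugation by it turns (\ref{BPZ}) into (\ref{PDE-G}). So $Z$ solves (\ref{BPZ}).

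Along a M\"obius vector field $v$, the derivative of $\log|x-y|$ is $(v'(x)+v'(y))/2$. By (\ref{dY}) and double stochasticity, the derivative of $\log Z$ along $v$ is
$$\frac12\Big(\frac\theta2(N-1)-\frac\theta2N+1-\theta\Big)\sum_iv'(x_i)=-h\sum_iv'(x_i).$$
So $Z$ is M\"obius covariant.

Let $d=b_1-a_1$. By (\ref{dY}), shifting all the $b_j$ by $d$ changes $\log Y$ by at most $N|1-\theta|\log(1+d/\gap(x))$. After translating and rescaling by $d$, the shifted configuration lies in a fixed compact subset of $\{\max a_i<\min b_j\}$, where $Y$ is continuous. This gives the power-law bound.

By (M2), $Z=\sum_\beta c_\beta H_\beta^\HH$. When two consecutive $a$'s or two consecutive $b$'s are at distance $\eps\to0$, we have $\eps^{2h}Z=O(\eps^{2\theta-1})\to0$. The asymptotics and the linear independence in (M2) show that $c_\beta=0$ whenever $\beta$ links such a pair. Every link pattern links some pair of consecutive points, and the nested pattern is the only one for which the middle pair is the only such link. Hence $Z$ is a multiple of $H$. Finally, (\ref{drift}) follows from (\ref{formula}) and (\ref{dY}).
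\end{proof}

For $\kappa=4$ the function $Y$ is constant, and (\ref{formula}) is the product formula of \cite{PW}. For every $\kappa$, the last sum in (\ref{drift}) is at most $1/\gap(x)$, whatever $N$ is.

\section{Existence}
We first consider the multiple SLE for $x\in\X_N$. We explore its curves from the inside out, in the order $\eta_N,\eta_{N-1},\dots$, each from its left endpoint. The exploration of $\eta_i$ ends when the curve reaches or swallows $b_i$. The rest of $\eta_i$, if any, stays inside the current hull. This produces a Loewner chain $g_t$ with a piecewise continuous driving function $W_t$.

While $\eta_i$ is being explored, put $A^j=g_t(a_j)$ for $j<i$, $A^i=W_t$, and $V^j=g_t(b_j)$ for $j\le i$. Let $U=V^i-W$. By (M3), (\ref{Gibbs}) and (\ref{drift}),
\begin{equation}\label{SDE}
dW=\sqrt\kappa\,dB+\Big(\sum_{j<i}\frac2{W-A^j}+\sum_{j\le i}\frac2{V^j-W}+e_t\Big)dt,
\end{equation}
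where $e_t$ lies between $0$ and $(4-\kappa)/U$. Let $\ell_t$ and $q_t$ be the values of $\ell$ and $q$ at the pattern $((A^j,V^j))_{j\le i}$. They are continuous in $t$, since $U\to0$ at the end of each curve. The sums in (\ref{SDE}) cancel against the Loewner flow of the other points, and we get
\begin{equation}\label{dl}
d\ell_t=-\sqrt\kappa\,dB-e_t\,dt,\qquad dq_t=2W\,d\ell_t+(4-\kappa)\,dt.
\end{equation}
For $\kappa=4$, the martingale $\ell_t$ is the leading coefficient at $\infty$ of the usual free field observable (cf.\ \cite{Dub09}).

\begin{Lemma}\label{Lem-length}
Let $x\in\X_N$ with $a_N<0<b_N$. Let $0\le n<N$, $R>0$ and $\mathcal E=\{r(K_n)<R\}$. Then
\begin{equation}\label{moments}
\EE\big[|\ell(x^n)-\ell(x)|;\mathcal E\big]\le CR,\qquad\EE\big[|q(x^n)-q(x)|;\mathcal E\big]\le CR^2,
\end{equation}
where $\ell(x^0)=q(x^0)=0$. For $0\le m<n$,
\begin{equation}\label{tail}
\PP[\mathcal E^c]\le\frac{\sum_{j>m}(b_j-a_j)+CR}{(n-m)R}.
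\end{equation}
\end{Lemma}
\begin{proof}
Stop the exploration at the time $\tau$ when it first visits $\{|z|\ge R\}$ or finishes $\eta_{n+1}$. Then $\tau\le R^2/2$, and $|W|\le2R$ before $\tau$.

The innermost right endpoint $V^i$ increases at rate $2/U$, and it jumps to the right when $i$ changes. For the curves finished before $\tau$ it stays in $[0,2R]$. For the last curve it increases by at most $3R$, by (\ref{gK}). Hence
$$\int_0^\tau|e_t|\,dt\le\int_0^\tau\frac4U\,dt\le10R.$$
Now (\ref{dl}) gives $\EE|\ell_\tau-\ell(x)|\le CR$ and $\EE|q_\tau-q(x)|\le CR^2$. On $\mathcal E$ the pattern at time $\tau$ is $x^n$, which proves (\ref{moments}).

On $\mathcal E^c$, the union of the explored set with $[a_n,b_n]$ is connected, contains $0$, and reaches $\{|z|\ge R\}$. By (\ref{lambda}), each of the first $n$ links has length at least $R$ at time $\tau$. The first $m$ links have not become shorter. So
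$$(n-m)R\le\sum_{j>m}(b_j-a_j)+|\ell_\tau-\ell(x)|\quad\text{on }\mathcal E^c.$$
Taking expectations gives (\ref{tail}).
\end{proof}

The next lemma describes the removal of the innermost curve.

\begin{Lemma}\label{Lem-step}
For $x\in\X_N$, let $x'=x^{N-1}$.
\begin{enumerate}
\item[(i)] The variables $|\ell(x')-\ell(x)|/\gap(x)$ are tight over all $N$ and all $x$.
\item[(ii)] Fix $n\ge1$. Let $N>n$, and let $x$ vary so that its first $n+1$ links stay in a compact subset of $\X_{n+1}$. Then the first $n+1$ links of $x'$ are tight in $\X_{n+1}$ if $N>n+1$, and $x'$ is tight in $\X_n$ if $N=n+1$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Let $T$ be the time needed to explore $\eta_N$. By (\ref{SDE}), the drift of $U$ is at most $(\kappa-4)_+/U$. Fix $0<\xi<\min\{1,8/\kappa-1\}$. Then the drift of $U^\xi$ is at most $-cU^{\xi-2}$ for some $c>0$. So $U$ reaches $MU_0$ with probability at most $M^{-\xi}$, and
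$$\EE\int_0^TU^{\xi-2}\,dt\le U_0^\xi/c.$$
It follows that $T/U_0^2$ and $U_0^{-1}\int_0^Tdt/U$ are tight. Now use (\ref{dl}).

(ii) Choose $d>0$ with $a_{n+1}-a_n\ge d$ on the compact set, and let $Z=W-A^n$. Then $Z_0\ge d$, and $U+Z$ is increasing. By (\ref{SDE}), the drift of $Z$ is at least $4/Z-2/U$. On $\{Z\le d/2\}$ this is at least $4/Z-4/d$.

Let $f$ be smooth and nonincreasing, equal to $-\log z$ near $0$ and to $0$ on $[d/2,\infty)$. Since $\kappa<8$, the drift of $f(Z)$ is bounded above by a constant depending only on $d$ and $\kappa$. As $T$ is tight, for small $\eps$ we have with high probability $T\le1/\eps$ and $Z\ge\eps$ on $[0,T]$.

On this event $A^1$ moves by at most $2/\eps^2$. For $j\le n$ with $j+1<N$,
$$\frac d{dt}\log(A^{j+1}-A^j)=\frac{-2}{(W-A^j)(W-A^{j+1})}\ge-\frac4{\eps^2}\quad\text{whenever }A^{j+1}-A^j\le\frac\eps2.$$
So the left endpoints in question stay bounded and separated. This is a statement about $x'$, so by reflection and reversibility it also holds for the right endpoints. Finally, the links themselves only get longer.
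\end{proof}

We now turn to an infinite nested pattern $\alpha$. We write $r_n=r(K_n)$ and $\lambda_n=\lambda(K_n)$.

\begin{Lemma}\label{Lem-pressure}
Suppose a multiple SLE$_\kappa$ associated with $\alpha$ exists. Then $\ell(\alpha)<\infty$, and there is a random variable $p\in[0,\infty)$ such that, in probability,
$$n\lambda_n\to p,\qquad\ell(x^n)\to\ell(\alpha)+p.$$
For all $n$ and $R$,
\begin{equation}\label{moments2}
\begin{aligned}
\EE\big[|\ell(x^n)-\ell(\alpha)-p|;\,r_n<R\big]&\le CR,\\
\EE\big[|q(x^n)-q(\alpha)|;\,r_n<R\big]&\le CR^2.
\end{aligned}
\end{equation}
\end{Lemma}
\begin{proof}
Let $n<N$. By (\ref{Gibbs}) we may apply (\ref{moments}) to the pattern $x^N$. If $r_n<R$, then by (\ref{gK}) the hull of $g_{K_N}(\eta_{n+1})$ has radius less than $4R$. So
\begin{equation}\label{Cauchy}
\EE\big[|\ell(x^n)-\ell(x^N)|;\,r_n<R\big]\le CR,
\end{equation}
and the same holds for $q$ with $CR^2$ on the right.

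Taking $n=0$ shows that the variables $\ell(x^N)$ are tight. Since $\ell(x^N)\ge\sum_{j\le N}L_j$, we get $\ell(\alpha)<\infty$. By (\ref{radius}), $N\lambda_N$ and $Nr_N$ are tight. In particular $r_n\to0$ in probability, so (\ref{Cauchy}) shows that $\ell(x^n)$ is Cauchy in probability. Write its limit as $\ell(\alpha)+p$, where $p\ge0$.

By (\ref{length}), for $m<n$,
$$\sum_{j\le m}L_j+(n-m)\lambda_n\le\ell(x^n)\le\ell(\alpha)+n\lambda_n.$$
Letting $n\to\infty$ and then $m\to\infty$ gives $n\lambda_n\to p$. By (\ref{gK}),
$$\Big|q(x^N)-\sum_{j\le N}(b_j^2-a_j^2)\Big|\le6r_N\ell(\alpha)+18Nr_N^2\to0,$$
so $q(x^N)\to q(\alpha)$. Fatou's lemma applied to (\ref{Cauchy}) gives (\ref{moments2}).
\end{proof}

We call $p$ the \emph{pressure}. Up to null sets it is $\G_n$-measurable for every $n$. To realize a given value, we let additional links of total length $p$ shrink to a point. The extra parameters in the classification of Olshanski and Vershik \cite{OV} arise from a similar escape of mass.

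\begin{Lemma}\label{Lem-construct}
If $\ell(\alpha)<\infty$ and $p\in[0,\infty)$, then there is a multiple SLE$_\kappa$ associated with $\alpha$ whose pressure is a.s.\ equal to $p$.
\end{Lemma}
\begin{proof}
Take the first $N$ links of $\alpha$. If $p>0$, add finitely many nested links around $0$, inside $(a_N,b_N)$, of total length $p$. Let $\PP_N$ be the multiple SLE law for this finite pattern. Applying Lemma \ref{Lem-length} with $R=n^{-1/2}$, we get
\begin{equation}\label{limit-length}
\lim_{n\to\infty}\limsup_{N\to\infty}\PP_N\big[|\ell(x^n)-\ell(\alpha)-p|>\eps\big]=0,\qquad\eps>0.
\end{equation}

\emph{Tightness.} Fix $n$. By (\ref{radius}) and (\ref{limit-length}), if $m$ is large, then with high probability the first $n+1$ links of $x^m$ are close to those of $\alpha$, uniformly in large $N$. Applying Lemma \ref{Lem-step}(ii) $m-n$ times shows that $x^n$ is tight in $\X_n$ as $N\to\infty$.

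\emph{The limiting chain.} Let $\gamma_n$ be the curve $g_{K_{n+1}}(\eta_{n+1})$, moved by an affine map so that it runs from $0$ to $1$. The state $x^n$ is a function of $(x^{n+1},\gamma_n)$. By (\ref{Gibbs}), the conditional law of $(\gamma_n,x^n)$ given the higher levels is a kernel $\Pi_n(x^{n+1},\cdot)$ that does not depend on $N$.

By (M1), under $\Pi_n(x,\cdot)$ the curve $\gamma_n$ has a density with respect to SLE$_\kappa$ from $0$ to $1$. It is the partition function of the outer links in the complement of the curve, times $\gap(x)^{-2h}/H(x)$. Fix $x$. For almost every curve, the density is continuous at $x$, and so is the resulting state wherever the density is positive. By Scheff\'e's lemma, $\Pi_n(x,\cdot)$ is weakly continuous in $x$.

So along a subsequence of $N$, the sequence $(\gamma_n,x^n)_{n\ge0}$ converges in law, and the limit is again a chain with kernels $\Pi_n$. In the limit, $\ell(x^n)\to\ell(\alpha)+p$ in probability. Also, the links of $x^n$ contain the corresponding links of $\alpha$, and their endpoints differ from them by at most $\delta_n:=3\ell(x^n)/n$. Note that $\liminf\delta_n=0$ almost surely.

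\emph{The curves.} Place $\gamma_n$ on the innermost link of $x^{n+1}$, and let $\vartheta_n$ be the inverse of the map $g_K$ of its hull. It is continuous on $\overline\HH$. Put $\Theta_{m,n}=\vartheta_{m-1}\circ\dots\circ\vartheta_n$ for $m\ge n$, with $\Theta_{n,n}$ the identity. For $j\le m$, let $\Gamma^m_j$ be the image under $\Theta_{m,j}$ of the placed curve $\gamma_{j-1}$. By (M1), given the chain at levels $\ge m$ (including $x^m$), the curves $\Gamma^m_1,\dots,\Gamma^m_m$ form the multiple SLE for $x^m$.

For $m>n$, the map $\Theta_{m,n}$ is $g_K^{-1}$ for the hull $K$ of $\Gamma^m_{n+1}$. By (\ref{gK}) and (\ref{radius}), $|\Theta_{m,n}(z)-z|\le\delta_n$ on $\overline\HH$. Since $\Theta_{m',n}=\Theta_{m',m}\circ\Theta_{m,n}$, the limits
$$f_n=\lim_{m\to\infty}\Theta_{m,n},\qquad\eta_j=\lim_{m\to\infty}\Gamma^m_j$$
exist uniformly. The curve $\eta_j$ runs from $a_j$ to $b_j$, and $\eta_j=f_n(\Gamma^n_j)$ for $j\le n$.

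The map $f_n$ is conformal on $\HH$, continuous on $\overline\HH$, and normalized at $\infty$. It sends $\R$ into $\R\cup\eta_{n+1}$. By Hurwitz's theorem, $f_n(\HH)$ is disjoint from every $\eta_j$ with $j>n$. Hence $f_n=g_{K_n}^{-1}$, where $K_n$ is the hull of $\eta_{n+1}$. Like $\vartheta_n$, the map $f_n$ is real outside a compact subinterval of the innermost link of $x^n$. So the first $n$ links of $\alpha$ have their endpoints outside $K_n$, and $x^n$ is their image under $g_{K_n}$.

The map $f_n$ and the curves $\eta_j$, $j>n$, are determined by the levels $\ge n$ of the chain. So given these curves, $\eta_1,\dots,\eta_n$ form the multiple SLE in $\HH\sem K_n$. This gives the resampling property for every curve. The pressure is $p$ by Lemma \ref{Lem-pressure}.
\end{proof}

Lemmas \ref{Lem-pressure} and \ref{Lem-construct} together give the first main theorem.

\begin{Theorem}[Existence]\label{Thm-exist}
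Let $\kappa\in(0,8)$, and let $\alpha$ be an infinite nested link pattern. A multiple SLE$_\kappa$ associated with $\alpha$ exists if and only if $\sum_j(b_j-a_j)<\infty$. In that case there is one with pressure $p$ for every $p\in[0,\infty)$. In particular, there is a continuum of mutually singular multiple SLE$_\kappa$ laws associated with $\alpha$.
\end{Theorem}

\section{Uniqueness}
We now ask whether the pressure determines the law. Let $d_j=\min\{|a_j|,b_j\}$. We call $\alpha$ \emph{sparse} if
\begin{equation}\label{sparse}
\liminf_{R\to0}\sum_j\min\Big\{\frac{L_j}R,\frac R{d_j}\Big\}<\infty.
\end{equation}
This implies $\ell(\alpha)<\infty$. It holds, for example, if $|a_j|$ and $b_j$ are both comparable to $\rho^j$ for some $\rho<1$.

Let $\alpha$ be sparse, and fix $p\in[0,\infty)$. Let $\mu$ and $\tilde\mu$ be two multiple SLE laws with pressure $p$. We take independent samples from them, and use a tilde for objects built from the second sample. We write $\|\cdot\|_1$ for the $\ell^1$ norm on the endpoints.

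\begin{Lemma}\label{Lem-close}
There is a sequence of pairs $(R,n)$, with $R\to0$ and $n\to\infty$, along which $\|x^n-\tilde x^n\|_1/R$, $R/\gap(x^n)$ and $R/\gap(\tilde x^n)$ are tight.
\end{Lemma}
\begin{proof}
Let $R\to0$ along a sequence on which the sum in (\ref{sparse}) is at most $C_0$. In this proof, $X=O(y)$ means that $X/y$ is tight along the sequence. Let $n_0$ be the number of links with $L_jd_j>R^2$. Then $n_0\to\infty$, and
\begin{equation}\label{split}
\sum_{j\le n_0}\frac R{d_j}\le C_0,\qquad\sum_{j>n_0}L_j\le C_0R.
\end{equation}
In particular $L_{n_0}\ge d_{n_0}\ge R/C_0$. Since $L_j$ is decreasing and summable, $jL_j\to0$, and so $n_0R\to0$.

\emph{The case $p=0$.} Take $n=n_0$, so that $\gap(x^n)\ge R/C_0$. For $i\ge n$ put $X_i=\ell(x^i)-\sum_{j\le n}L_j$. All endpoints move outward, so $X_n$ is the $\ell^1$ distance from $x^n$ to the first $n$ links of $\alpha$. It suffices to show that $X_n=O(R)$.

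As $N\to\infty$, the total length of the links of $x^N$ with index larger than $n$ is at most $C_0R+o(1)$ in probability. Apply (\ref{tail}) to $x^N$ and let $N\to\infty$. This gives
$$\PP[r_{n+m}\ge2R]\le(C_0+C)/m,\qquad m\ge1.$$
Fix a large $m$. On the event $\{r_{n+m}<2R\}$, (\ref{moments2}) and (\ref{split}) give $X_{n+m}=O(R)$. For $i>n$ we have $\gap(x^i)\le X_i$, so Lemma \ref{Lem-step}(i) gives $X_{i-1}=O(X_i)$. After $m$ steps we get $X_n=O(R)$ on that event. Since $m$ is arbitrary, $X_n=O(R)$.

\emph{The case $p>0$.} Take $n=\lceil1/R\rceil$, so that $n_0=o(n)$. Write $g=g_{K_n}$ and $S_{K_n}=[u,v]$. By Lemma \ref{Lem-pressure}, $(v-u)/R\to p$. Hence $\gap(x^n)\ge pR/2$ with high probability, and $r_n$, $u$ and $v$ are $O(R)$.

If $z$ is an endpoint of a link $j\le n_0$, then $|z|\ge d_j\ge R/C_0$. By (\ref{gK}),
$$g(z)-z=O(R^2/d_j),\qquad g(z)^2-z^2=2\hcap K_n+O(R^3/d_j),$$
uniformly in $j$. If $n_0<j\le n$, then $g'\le1$ gives
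$$|g(a_j)-u|+|g(b_j)-v|\le L_j.$$
We sum these estimates using (\ref{split}). The terms $\hcap K_n$ from $a_j$ and $b_j$ cancel, and we get
\begin{align*}
\ell(x^n)&=\sum_{j\le n_0}L_j+(n-n_0)(v-u)+O(R),\\
q(x^n)&=\sum_{j\le n_0}(b_j^2-a_j^2)+(n-n_0)(v^2-u^2)+O(R^2).
\end{align*}
The same holds for the second sample. By (\ref{moments2}), $\ell(x^n)-\ell(\tilde x^n)=O(R)$ and $q(x^n)-q(\tilde x^n)=O(R^2)$. So the two values of $v-u$ differ by $O(R^2)$, and the two values of $v^2-u^2$ differ by $O(R^3)$. As $v-u$ is of order $R$, it follows that $|u-\tilde u|+|v-\tilde v|=O(R^2)$. Therefore $\|x^n-\tilde x^n\|_1=O(R)+n\,O(R^2)=O(R)$.
\end{proof}

\begin{Lemma}\label{Lem-overlap}
The laws $\mu$ and $\tilde\mu$ are not mutually singular.
\end{Lemma}
\begin{proof}
By Lemmas \ref{Lem-close} and \ref{Lem-pressure}, there are $M<\infty$ and events $\mathcal E_n$ of probability at least $3/4$, for large $n$ in a subsequence, on which
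\begin{equation}\label{good}
\|x^n-\tilde x^n\|_1\le M\min\{\gap(x^n),\gap(\tilde x^n)\},\qquad\ell(x^n),\ell(\tilde x^n)\le M,
\end{equation}
and on which $\|x^n-\tilde x^n\|_1$, $r_n$ and $\tilde r_n$ tend to $0$ uniformly. We may take $\mathcal E_n$ to be determined by $(K_n,\tilde K_n)$.

Fix $m$, and put $\zeta=(\eta_1,\dots,\eta_m)$ and $I=[a_{m+1},b_{m+1}]$. Let $\mathcal A$ be the event that $\zeta$ is at distance more than $3\eps$ from $I$. Choose $\eps$ so that $\mathcal A$ has probability at least $15/16$ under both laws. Below, $o(1)$ refers to $n\to\infty$, and is uniform on $\mathcal E_n$ and over $\zeta\in\mathcal A$.

\emph{The conditional density.} Let $D$ be the component of $\HH\sem\zeta$ adjacent to $I$. Let $\phi:D\to\HH$ be conformal, with $\phi(0)=0$, $\phi'(0)=1$ and $\phi(a_{m+1}-2\eps)=\infty$. These maps form a compact family on the $2\eps$-neighborhood of $I$. For $K=K_n$, the map
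$$\phi_K=g_{\phi(K)}\circ\phi\circ g_K^{-1}$$
sends $g_K(D\sem K)$ onto $\HH$, and extends analytically to the $\eps$-neighborhood of $I$. By (\ref{gK}) and the maximum principle, $\phi_K-\phi=o(1)$ there.

Let $y$ consist of the links $m+1,\dots,n$ of $x^n$. Let $Q$ be the multiple SLE measure in $\HH$ for the first $m$ links of $\alpha$. The loop term in (M4) is $o(1)$. So by (M1), (M4) and conformal covariance, the conditional law of $\zeta$ given $K$ has, on $\mathcal A$, a density with respect to $Q$ of the form
$$\rho_K=c_K\,e^{\Lambda(\phi_K,y)+o(1)},\qquad\Lambda(\psi,y)=\log\frac{H(\psi(y))\prod_i\psi'(y_i)^h}{H(y)}.$$
Here $c_K$ does not depend on $\zeta$, and $y_i$ runs over the endpoints of $y$.

\emph{Comparison of the two samples.} Put $k_\psi(s,t)=\log\frac{\psi(s)-\psi(t)}{s-t}$, and let $N_y(s)$ be the number of links of $y$ that contain $s$. By (\ref{formula}), $\Lambda=\Lambda_1+\Lambda_2$, where
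\begin{align*}
\Lambda_1&=\frac\theta4\iint N_y(s)N_y(t)\,\pa_s\pa_tk_\psi(s,t)\,ds\,dt,\\
\Lambda_2&=\log Y(\psi(y))-\log Y(y)+\frac{\theta-1}2\sum_ik_\psi(y_i,y_i).
\end{align*}
We have $\|N_y\|_{L^1}\le M$ and $\|N_y-N_{\tilde y}\|_{L^1}\le\|y-\tilde y\|_1=o(1)$. Therefore $\Lambda_1(\phi_K,y)-\Lambda_1(\phi,y)$ and $\Lambda_1(\phi,y)-\Lambda_1(\phi,\tilde y)$ are both $o(1)$.

For $\Lambda_2$, first move $\psi$ linearly from $\phi_K$ to $\phi$. Let $\dot k$ be the derivative of $k_\psi$ along this path; it is $o(1)$ in $C^1$ near $I\times I$. Write $(A_j,B_j)$ for the links of $y$. By (\ref{dY}), the derivative of $\Lambda_2$ is
$$(1-\theta)\sum_{i,j}\pi_{ij}\Big(\dot k(A_i,B_j)-\frac{\dot k(A_i,A_i)+\dot k(B_j,B_j)}2\Big)=o(1)\sum_{i,j}\pi_{ij}(B_j-A_i).$$
By double stochasticity the last sum equals $\ell(y)\le M$. So $\Lambda_2(\phi_K,y)-\Lambda_2(\phi,y)=o(1)$. The same estimates hold for the second sample.

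Next keep $\psi=\phi$, and move $y$ linearly to $\tilde y$. Along this path the gap is at least the smaller of its two end values. By (\ref{dY}), double stochasticity and (\ref{good}), $\log Y(y)$ changes by at most $|1-\theta|M$. Since
$$\log(\phi(B)-\phi(A))=\log(B-A)+k_\phi(A,B),$$
the term $\log Y(\phi(y))$ changes by at most $|1-\theta|M+o(1)$. The last term of $\Lambda_2$ changes by $o(1)$.

Put $M'=2|1-\theta|M+1$, which does not depend on $m$. We have shown that, for large $n$,
$$e^{-M'}\le\frac{\rho_K/c_K}{\rho_{\tilde K}/c_{\tilde K}}\le e^{M'}\quad\text{on }\mathcal A,\text{ whenever }\mathcal E_n\text{ occurs}.$$

\emph{Conclusion.} With probability at least $1/2$, the event $\mathcal E_n$ occurs and both $\int_{\mathcal A}\rho_K\,dQ$ and $\int_{\mathcal A}\rho_{\tilde K}\,dQ$ are at least $1/2$. If then $c_K\le c_{\tilde K}$, we have $\rho_{\tilde K}\ge e^{-M'}\rho_K$ on $\mathcal A$, and symmetrically otherwise. In both cases
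$$\int_{\mathcal A}\min\{\rho_K,\rho_{\tilde K}\}\,dQ\ge e^{-M'}/2.$$
Averaging, we see that the laws of $(\eta_1,\dots,\eta_m)$ under $\mu$ and $\tilde\mu$ are at total variation distance at most $1-e^{-M'}/4$. This holds for every $m$, so the same bound holds for $\mu$ and $\tilde\mu$.
\end{proof}

A standard argument for Gibbs measures (cf.\ \cite[Chapter 7]{Geo}) completes the classification.

\begin{Theorem}[Uniqueness]\label{Thm-unique}
Let $\kappa\in(0,8)$, and let $\alpha$ be a sparse infinite nested link pattern. For every $p\in[0,\infty)$ there is exactly one multiple SLE$_\kappa$ law $\mu_p$ associated with $\alpha$ that has pressure $p$. Every multiple SLE$_\kappa$ law associated with $\alpha$ equals $\int\mu_p\,P(dp)$ for a unique probability measure $P$ on $[0,\infty)$. The $\mu_p$ are exactly the extremal laws.
\end{Theorem}
\begin{proof}
Existence is Theorem \ref{Thm-exist}. Suppose $\mu\ne\tilde\mu$ both have pressure $p$. By (\ref{Gibbs}), they have the same conditional laws given $\G_n$. So their densities with respect to $\mu+\tilde\mu$ are $\G_n$-measurable for every $n$, up to null sets. Weighting by such a function preserves the resampling property. Hence the normalizations of $(\mu-\tilde\mu)^+$ and $(\mu-\tilde\mu)^-$ are multiple SLE laws with pressure $p$. They are mutually singular, which contradicts Lemma \ref{Lem-overlap}.

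Now let $\mu$ be any multiple SLE law associated with $\alpha$. Its pressure is the a.s.\ limit of $n\lambda_n$ along a subsequence, so it is $\G_n$-measurable for every $n$. The conditional law given the pressure is therefore a multiple SLE law with deterministic pressure $p$, that is, $\mu_p$. This gives the representation, and $P$ must be the law of the pressure. The description of the extremal laws follows.
\end{proof}

\end{document}
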